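\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\heta}{\widehat\eta}
\newcommand{\hW}{\widehat W}
\newcommand{\tN}{\widetilde N}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Bounded regret in dynamic matching models\\ with any number of bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the average holding cost in a dynamic matching model. For a bipartite graph with a single bottleneck, Bu\v{s}i\'c and Meyn showed that the optimal cost exceeds that of a one-dimensional workload relaxation by a bounded amount. We prove the corresponding result for every graph or hypergraph, with any number of bottlenecks, uniformly over the stability region. The regret is at most $K/\gamma$, where $\gamma$ is the smallest slack among the stability constraints that the relaxation discards. The retained constraints may approach criticality at arbitrary and unrelated rates. The order $1/\gamma$ is best possible, and it is achieved by a policy that tracks any nearly optimal control for the relaxation. When the retained slacks are comparable, we also show that the optimal cost equals the value of a Brownian control problem up to a bounded term, in any dimension.
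\end{abstract}

\section{Introduction}

We consider a matching model in discrete time. Items of finitely many classes arrive at random and wait in queues. In each time slot a controller decides which compatible groups of items to remove. The criterion is the long-run average of a linear cost on the vector $X(t)$ of queue lengths,
\begin{equation}\label{e:eta}
\eta=\limsup_{T\to\infty}\frac1T\sum_{t=1}^{T}\E[c\cdot X(t)] .
\end{equation}

Stability is governed by finitely many strict linear inequalities on the arrival rates. For a bipartite graph these are Hall's conditions \cite{BGM}. The margin by which an inequality holds is its \emph{slack}, and an inequality with small slack is a \emph{bottleneck}. A \emph{workload relaxation} \cite{HVM,M03,CTCN} keeps the bottlenecks and discards the other constraints. It is a control problem of lower dimension, whose optimal cost $\heta^*$ is a lower bound on the optimal cost $\eta^*$ of the matching model.

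Bu\v{s}i\'c and Meyn \cite{BM} treated bipartite graphs in which exactly one slack $\delta$ tends to zero. They constructed a policy whose cost is $\heta^*+O(1)$, although $\heta^*$ is of order $1/\delta$. They also showed that $\heta^*$ is within $O(1)$ of the optimal cost for a one-dimensional Brownian model.

This paper extends both conclusions to workload of any dimension. Theorem~\ref{t:main} states that
\begin{equation}\label{e:intro}
\heta^*\le\eta^*\le\heta^*+K/\gamma ,
\end{equation}
where $\gamma$ is the smallest slack that was discarded. The constant $K$ depends only on the network, the cost and a moment bound on the arrivals. Nothing is assumed about the number of bottlenecks, the ratios of their slacks, or ties among the costs. Theorem~\ref{t:brown} gives the Brownian approximation with bounded error when the retained slacks are comparable.

The proof in \cite{BM} builds a Lyapunov function from the explicit solution of the one-dimensional Brownian model. With several bottlenecks no such formula is available in general. We instead simulate the relaxation alongside the real system, and steer the real system at bounded speed so as to keep its cost below the simulated cost. This fails only when the simulated cost falls quickly by a large amount. The main step shows that such falls are rare under \emph{every} nearly optimal control. A cost that falls often must also rise often, and a control under which the cost rises quickly can be improved by postponing its actions. No regularity of the optimal switching surfaces is needed.

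The closest prior work is \cite{BM}. It was preceded by the logarithmic regret bounds of \cite{M03,M09} for scheduling models. Gurvich and Ward \cite{GW} obtain finite-horizon asymptotic optimality for matching networks whose workload model has a pathwise optimal solution. Threshold policies are known to be exactly optimal on particular small graphs \cite{CBD,JM}. Stability on hypergraphs is characterized in \cite{Ma,NB}. The constant regret of \cite{KAG} concerns matching rewards rather than holding costs.

For multi-dimensional problems, Ata and Xu \cite{AX} derive matching policies from a Brownian model and evaluate them numerically. Ata, Guang, Harrison and Si \cite{AGHS} note that no general method has been proposed for turning the solution of a workload model into a policy for a processing network. Theorem~\ref{t:main} provides one for matching models, though not for networks with servers. Convergence of discounted network values to Brownian ones is proved in \cite{BG}, and error bounds in other regimes appear in \cite{AG,BGH}. We know of no earlier bounded-regret result for holding costs that covers general multi-dimensional workload.

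Several tools are borrowed. Ordering matches in a virtual system with negative queues, and completing them later, is due to Nazari and Stolyar \cite{NS}. We also use Hoffman's error bound \cite{Ho}, Kingman's moment argument \cite{Ki} and occupation measures \cite{Bo}. The proof of Theorem~\ref{t:brown} combines smoothing of a value function, in the spirit of Krylov \cite{Kr}, with a Taylor expansion as in \cite{BM,BGH}.

Section~\ref{s:model} introduces the model and its relaxations, and ends with the main results. Section~\ref{s:policy} defines the policy and proves Theorem~\ref{t:main} from three lemmas. Section~\ref{s:conc} lists what remains open. The lemmas and the remaining results are proved in the Appendix.

\section{Matching model}\label{s:model}

\subsection{MDP model}

There are $\ell$ classes of items and $n$ types of match. A match of type $e$ removes $M_{je}$ items of class $j$, where $M\in\Z_+^{\ell\times n}$ has nonzero columns $M_e$. For a graph, each column is the sum of two distinct unit vectors. Let $H$ be the column space of $M$ and let $\cC=M\R_+^n$. For $u\in\cC$ put
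\[
\nu(u)=\min\{|\pi|_1:\ \pi\in\R^n_+,\ M\pi=u\}.
\]
This function is piecewise linear and convex, hence Lipschitz on $\cC$. The Euclidean norm is written $|\cdot|$.

The arrivals $A(t)$ are i.i.d.\ in $H\cap\Z_+^\ell$ with mean $\alpha$. The system starts empty and evolves as
\[
X(t+1)=X(t)-MU(t)+A(t+1),
\]
where $U(t)\in\Z_+^n$ satisfies $MU(t)\le X(t)$ and $|U(t)|_1\le\bar n_u$ for a fixed integer $\bar n_u$. All controls in this paper may be randomized and history dependent. That is, they are adapted to a filtration in which each new arrival is independent of the past. The cost vector $c$ is strictly positive, and $\eta^*$ is the infimum of \eqref{e:eta} over policies.

\subsection{Stabilizability}

Fix vectors $\xi^1,\dots,\xi^m$ such that
\[
\cC=\{u\in H:\ \xi^i\cdot u\le0,\ 1\le i\le m\}.
\]
The slack of the $i$th constraint is $\delta_i=-\xi^i\cdot\alpha$. The stability region is the set on which all slacks are positive.

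Consider a connected bipartite graph. Then $H$ consists of the vectors with equal total demand and supply. For a nonempty proper set $D$ of demand classes, let $\xi^D$ equal $1$ on $D$, $-1$ on the neighbors of $D$, and $0$ elsewhere. By Hall's theorem we may take for the $\xi^i$ these vectors together with the negatives of the unit vectors. In the model of \cite{BGM,BM} one unit of demand and one of supply arrive in each slot, so that $\nu(\alpha)=1$. Positivity of the slacks is their condition \texttt{NCond}, together with $\alpha>0$.

\subsection{Workload}

Choose a set $J\subset\{1,\dots,m\}$ of constraints to retain, and define
\[
\Xi x=(\xi^i\cdot x)_{i\in J},\qquad \cW=\Xi H,\qquad \cK=\cW\cap\R_+^J .
\]
Under any policy the \emph{idleness} $-\Xi MU(t)$ lies in $\cK$. The workload relaxation keeps only this restriction:
\begin{equation}\label{e:relax}
\hW(t+1)=\hW(t)+\hat I(t)+\Xi A(t+1),\qquad \hW(0)=0,\quad \hat I(t)\in\cK .
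\end{equation}
Its cost function is the \emph{effective cost}
\[
\bar c(w)=\inf\{c\cdot x:\ x\in H,\ x\ge0,\ \Xi x=w\},
\]
and its optimal average cost, in the sense of \eqref{e:eta}, is $\heta^*$. Taking $\hW=\Xi X$ shows that $\heta^*\le\eta^*$.

Let $\mu=(-\delta_i)_{i\in J}$ and $\Sigma$ be the mean and covariance of $\Xi A(t)$. The Brownian model is
\[
\hW(t)=B(t)+\mu t+Z(t),\qquad t\in\R_+ ,
\]
where $B$ is a centered Brownian motion with covariance $\Sigma$. The control $Z$ is adapted and right-continuous, with initial value and increments in $\cK$. Let $\heta^{**}$ be the infimum of $\limsup_T T^{-1}\int_0^T\E[\bar c(\hW(t))]\,dt$. By Brownian scaling, multiplying $\mu$ by $\lambda>0$ divides $\heta^{**}$ by $\lambda$. In one dimension, with slack $\delta$, variance $\sigma^2$ and $\bar c(w)=\max(\bar c_+w,-\bar c_-w)$, it is known \cite{BM,CTCN} that
\begin{equation}\label{e:1d}
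\heta^{**}=\frac{\sigma^2}{2\delta}\,\bar c_-\log\Bigl(1+\frac{\bar c_+}{\bar c_-}\Bigr).
\end{equation}

\subsection{Asymptotic optimality}

Fix a number $b\ge1$. The first theorem uses two assumptions.
\begin{itemize}
\item[(A1)] $\E|A(t)|^3\le b$.
\item[(A2)] $\delta_i>0$ for every $i$, and $\bar n_u\ge\nu(\alpha)+1$.
\end{itemize}
Throughout, $K$ denotes a constant that depends only on $M$, $c$, $(\xi^i)$ and $b$. It may change from line to line, and $x\lesssim y$ means $x\le Ky$.

\begin{theorem}[Bounded regret throughout the stability region]\label{t:main}
Suppose that (A1) and (A2) hold. Let $J$ be arbitrary, and put $\gamma=\min(\{1\}\cup\{\delta_i:i\notin J\})$. Then
\[
\heta^*\le\eta^*\le\heta^*+K/\gamma .
\]
Moreover, given any control for \eqref{e:relax} with average cost at most $\heta^*+\eps$, the tracking policy of Section~\ref{s:policy} has average cost
\[
\eta\le\heta^*+K(\eps+1/\gamma).
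\]
\end{theorem}

The Brownian approximation needs one more assumption.
\begin{itemize}
\item[(A3)] $|A(t)|\le b$, the nonzero eigenvalues of $\Sigma$ are at least $1/b$, the function $\bar c$ is finite on $\cW$, and $\max_{i\in J}\delta_i\le b\min_{i\in J}\delta_i$.
\end{itemize}

\begin{theorem}[Brownian approximation with bounded error]\label{t:brown}
Under (A1)--(A3) we have $|\heta^*-\heta^{**}|\le K$. Consequently $|\eta^*-\heta^{**}|\le K/\gamma$.
\end{theorem}

In the setting of \cite{BM}, take $J$ to consist of the single critical set $D$. As $\delta\downarrow0$, their hypotheses keep $\gamma$ and $\sigma^2$ bounded away from zero, and (A3) holds. Together with \eqref{e:1d}, the two theorems then recover both estimates in their main theorem, for a different policy. Theorem~\ref{t:main} does not need their assumptions of continuity in $\delta$ and of arrivals across the bottleneck.

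The dependence on $\gamma$ cannot be improved, however small the retained slack is.

\begin{proposition}\label{t:sharp}
Take three demand and three supply classes, with demand $i$ adjacent to supplies $i$ and $i+1$ (when the latter exists). Demand $3$ and supply $3$ have cost $2$, and the other classes have cost $1$. Let $0<\delta\le\gamma\le1/6$. In each slot there arrive, independently, one uniformly distributed supply and one demand with law $(\frac13+\delta,\frac13-\delta+\gamma,\frac13-\gamma)$. Retain only $\xi^{\{2,3\}}$, whose slack is $\delta$. Then the smallest discarded slack is $\gamma$, and
\[
\eta^*-\heta^*\ge\frac{\log2}{9\gamma}-K .
\]
\end{proposition}

\section{Construction of the tracking policy}\label{s:policy}

For a random sequence $q$ we write
\[
\av q=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E[q(t)] .
\]
Let $S(t)=A(1)+\dots+A(t)$ and $N(t)=S(t)-\alpha t$. After multiplying all the $\xi^i$ by a common constant and relabeling them, we may assume that
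\[
0=:\delta_0<\delta_1\le\dots\le\delta_m\le\delta_{m+1}:=1 .
\]
There are finitely many labelings, so constants may depend on the labeling.

It is convenient to let the control act after the arrival. A \emph{workload model} consists of i.i.d.\ steps $\zeta(t)\in\cW$, with mean $\mu$ and finite third moment, and a sublinear cost function $g$ on $\cW$ that is positive away from $0$. A controlled process satisfies
\begin{equation}\label{e:wm}
W(t)=W(t-1)+\zeta(t)+I(t),\qquad I(t)\in\cK ,
\end{equation}
with $I$ adapted, and with $W(0)=0$ unless stated otherwise. Define
\[
\theta(\zeta,g)=\inf\ \liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E[g(W(t))] ,
\]
where the infimum is over controls. The lower limit makes no difference:

\begin{lemma}\label{t:attain}
The value $\theta(\zeta,g)$ is finite, and some control satisfies $\av{g(W)}=\theta(\zeta,g)$.
\end{lemma}

We use a nested family of these models. Extend the cost to negative queue lengths by
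\[
f(x)=c\cdot x+c_0\sum_j x_j^-,\qquad c_0=\max_e c\cdot M_e+2\max_j c_j .
\]
This function is convex and piecewise linear, and $f(x)\ge(\min_jc_j)|x|_1$. For $0\le k\le m$, let $\Xi_k$ be the workload map for the constraints $1,\dots,k$. \emph{Model $k$} has steps $\Xi_kA(t)$ and cost
\[
g_k(w)=\min\{f(x):\ x\in H,\ \Xi_kx=w\}.
\]
Its value is denoted $\theta_k$. For a control in model $k$ we write $Z(t)=I(1)+\dots+I(t)$ for the cumulative idleness and $C(t)=g_k(W(t))$ for the cost process. Dropping the last coordinate gives a control in model $k-1$ whose cost is no larger at any time. Any matching policy gives a control with $W=\Xi_kX$. Hence
\[
0=\theta_0\le\theta_1\le\dots\le\theta_m\le\eta^* .
\]

The policy uses a large constant $\rho$ and a small constant $\kappa$, both fixed in Appendix~\ref{a:track}. Its input is an index $k$ with $\delta_k\le\kappa\delta_{k+1}$ and a control $Z$ for model $k$. Put $v=\kappa\delta_{k+1}$, and let $u_0$ be the orthogonal projection of $\alpha$ on $H\cap\ker\Xi_k$. The policy maintains a smoothed copy $\tN$ of $N$ and a cumulative plan $Y$, both starting at $0$. In slot $t\ge1$ it does the following.
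\begin{itemize}
\item[(i)] \emph{Smooth.} Obtain $\tN(t)$ by moving from $\tN(t-1)$ straight toward $N(t)$, through the distance $\min(v,|N(t)-\tN(t-1)|)$.
\item[(ii)] \emph{Plan.} Put $z^\circ(t)=\alpha t+\tN(t)-Y(t-1)-u_0$. Let $p(t)$ be the solution of least norm to the convex program
\begin{equation}\label{e:plan}
\min_{p\in H}f(z^\circ(t)-p)\quad\text{subject to}\quad |p|\le\rho v,\quad 0\le-\Xi_kp\le Z(t)+\Xi_kY(t-1).
\end{equation}
Set $Y(t)=Y(t-1)+u_0+p(t)$.
\item[(iii)] \emph{Order.} Choose $\pi(t)\ge0$ with $M\pi(t)=u_0+p(t)$ and $|\pi(t)|_1$ minimal. Issue orders for matches so that the cumulative vector of orders is $\lfloor\pi(1)+\dots+\pi(t)\rfloor$.
\item[(iv)] \emph{Match.} Carry out outstanding orders one at a time, until none is feasible or $\bar n_u$ matches have been made in the slot.
\end{itemize}
The last constraint in \eqref{e:plan} says that the plan never accumulates more idleness than the simulated workload model.

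\begin{proof}[Proof of Theorem~\ref{t:main}]
For a nonnegative sequence $q$ and $v\ge0$, define the \emph{Lipschitz defect}
\[
\Lambda_vq(t)=\sup_{s\ge0}\bigl(q(t)-q(s)-v|t-s|\bigr).
\]
Thus $q-\Lambda_vq$ is the largest $v$-Lipschitz sequence below $q$. The defect depends on the future, and is used only in the analysis.

\step{Step 1}
The loss from tracking is controlled by the defect of the simulated cost. The following is proved in Appendix~\ref{a:track}.

\begin{lemma}\label{t:track}
The constants $\rho$ and $\kappa$ can be chosen so that, whenever $\delta_k\le v=\kappa\delta_{k+1}$, the policy is well defined and
\[
\eta\le\av C+K\bigl(\av{\Lambda_vC}+1/v\bigr).
\]
\end{lemma}

\step{Step 2}
We next bound the defect for nearly optimal controls. Consider two statements:
\begin{itemize}
\item[$(\mathrm R_k)$] If a control in model $k$ has $\av C\le\theta_k+\eps$, then $\av{\Lambda_vC}\lesssim\eps+1/v$ for all $v\in(0,1]$.
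\item[$(\mathrm Q_k)$] $\eta^*\le\theta_k+K/\delta_{k+1}$.
\end{itemize}
The following is proved in Appendix~\ref{a:reg}.

\begin{lemma}\label{t:reg}
For $1\le k\le m$, the statements $(\mathrm R_{k-1})$ and $(\mathrm Q_{k-1})$ imply $(\mathrm R_k)$.
\end{lemma}

\step{Step 3}
Both statements hold for all $k$, by induction. Statement $(\mathrm R_0)$ is trivial, since $C\equiv0$ in model $0$. Suppose that $(\mathrm R_k)$ holds, and that $(\mathrm Q_{k-1})$ holds if $k\ge1$. If $\delta_k\le\kappa\delta_{k+1}$, then Lemma~\ref{t:track}, applied to the control of Lemma~\ref{t:attain}, gives $(\mathrm Q_k)$. Otherwise $k\ge1$, and
\[
\eta^*\le\theta_{k-1}+K/\delta_k\le\theta_k+K/(\kappa\delta_{k+1}).
\]
So $(\mathrm Q_k)$ holds in either case, and Lemma~\ref{t:reg} gives $(\mathrm R_{k+1})$ if $k<m$.

Now let $k_0$ be the number of constraints with slack less than $\gamma$. These all belong to $J$, and $\delta_{k_0+1}\ge\gamma$. Let $k$ be the largest index in $\{0,\dots,k_0\}$ with $\delta_k\le\kappa\delta_{k+1}$. Then $\delta_{k+1}\ge\kappa^m\gamma$.

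Take a control for \eqref{e:relax} with cost at most $\heta^*+\eps$. The first $k$ coordinates of $\hW$ form a controlled process for model $k$, with $C\le\bar c(\hW)$. By $(\mathrm Q_k)$,
\[
\av C\le\heta^*+\eps\le\eta^*+\eps\le\theta_k+\eps+K/\gamma .
\]
Hence $(\mathrm R_k)$ and Lemma~\ref{t:track} give $\eta\le\heta^*+K(\eps+1/\gamma)$. Letting $\eps\downarrow0$ gives the bound on $\eta^*$.
\end{proof}

\section{Conclusions}\label{s:conc}

For matching models, discarding stability constraints whose slacks are at least $\gamma$ changes the optimal average cost by $O(1/\gamma)$, whatever happens to the other constraints. A nearly optimal policy is obtained from a nearly optimal control for the relaxation by solving small convex programs in each slot.

The results have three limitations. The relaxation must still be solved, in general numerically, and the constant $K$ produced by the induction is large. The tracking policy has memory, and we have not shown that a MaxWeight policy with thresholds, like that of \cite{BM}, has bounded regret in higher dimension. Finally, Theorem~\ref{t:brown} requires comparable slacks, unlike Theorem~\ref{t:main}. We do not know whether this requirement can be removed.

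\appendix
\bigskip
\centerline{\Large\bf Appendix}

\section{Random walks and workload models}\label{a:pre}

\begin{lemma}\label{t:noise}
Let $N$ be a centered random walk whose steps have third moment $\lesssim1$, and let $0<v\le1$.
\begin{itemize}
\item[(i)] The variables
\[
R^-_v(t)=\max_{s\le t}\bigl(|N(t)-N(s)|-v(t-s)\bigr),\qquad
R^+_v(t)=\sup_{s\ge t}\bigl(|N(s)-N(t)|-v(s-t)\bigr)
\]
have mean $\lesssim1/v$ and second moment $\lesssim1/v^2$.
\item[(ii)] If $\tN$ is obtained from $N$ by the smoothing rule of Section~\ref{s:policy}, then $\sum_{t\le T}\E|N(t)-\tN(t)|\lesssim T/v$ for all $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Bound $|N|$ by its coordinates, and reverse time in the case of $R^-$. It then suffices to treat the all-time maximum of a scalar walk whose steps $\zeta$ have mean $-v$ and $\E|\zeta|^3\lesssim1$. Let $r_j$ be the maximum up to time $j$. Then $r_j$ increases with $j$, and $r_{j+1}$ has the law of $(r_j+\zeta)^+$ with $\zeta$ independent of $r_j$. Hence
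\[
\E r_j^2\le\E(r_j+\zeta)^2,\qquad \E r_j^3\le\E(r_j+\zeta)^3+\E|\zeta|^3 .
\]
Expanding gives $2v\,\E r_j\le\E\zeta^2$ and $3v\,\E r_j^2\le3\,\E\zeta^2\,\E r_j+2\,\E|\zeta|^3$. Let $j\to\infty$.

(ii) The error $e=N-\tN$ satisfies $|e(t)|=(|e(t-1)+N(t)-N(t-1)|-v)^+$. So $\E|e(t)|^2+2v\,\E|e(t)|\le\E|e(t-1)|^2+K$. Sum over $t$.
\end{proof}

In a workload model \eqref{e:wm}, put $\delta=\min_{i\in J}\delta_i$, and apply (ii) to the centered steps with $v=\delta$. The idleness $I(t)=-\mu-\tN(t)+\tN(t-1)$ lies in $\cK$ and gives $W=N-\tN$. So there is a control with
\begin{equation}\label{e:crude}
\sum_{t\le T}\E|W(t)|\lesssim T/\delta\qquad\text{for all }T .
\end{equation}

\begin{lemma}\label{t:occ}
Let $W_j$ be controlled processes with arbitrary initial states, and let $\sigma_j$ be random times independent of these processes and their steps. Suppose that the total variation distance between the laws of $\sigma_j$ and $\sigma_j+1$ tends to $0$, and that $\E g(W_j(\sigma_j))\to\theta^\circ<\infty$. Then there is a stationary controlled process $W^\circ$ with $\E g(W^\circ(t))\le\theta^\circ$. There is also a controlled process $W$ starting at $0$ with $\limsup_t\E g(W(t))\le\theta^\circ$. In particular $\theta(\zeta,g)\le\theta^\circ$.
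\end{lemma}

\begin{proof}
The triples $(W_j(\sigma_j),\zeta(\sigma_j+1),W_j(\sigma_j+1))$ are tight, because $g$ is coercive. In a weak limit point $(w,\zeta,w')$, the step $\zeta$ is independent of $w$, the variables $w$ and $w'$ have the same law, $w'-w-\zeta\in\cK$, and $\E g(w)\le\theta^\circ$. Draw $W^\circ(0)$ from the law of $w$. Draw $W^\circ(t)$ from the conditional law of $w'$ given $(w,\zeta)=(W^\circ(t-1),\zeta(t))$. This is the stationary process.

Write $\zeta(1)+\dots+\zeta(t)=\mu t+N(t)$. For $t\ge1$ let $W(t)=W^\circ(t)$ if $W^\circ(t)-\mu t-N(t)\in\cK$, and let $W(t)=\mu t+N(t)$ otherwise. Once the first case occurs it persists, so $W$ is a controlled process.

In the second case $\delta t\le|W^\circ(t)|+|N(t)|$. Hence $\Theta_t:=|W^\circ(t)|+R^+_{\delta/2}(0)\ge\delta t/2$, and $|W(t)|$ is at most a fixed multiple of $\Theta_t$. The variables $\Theta_t$ are uniformly integrable, so the contribution of this case to $\E g(W(t))$ tends to $0$.
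\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:attain}]
Finiteness follows from \eqref{e:crude}. Choose controls and horizons $T_j\to\infty$ whose average costs tend to $\theta(\zeta,g)$. Apply Lemma~\ref{t:occ} with $\sigma_j$ uniform on $\{1,\dots,T_j\}$.
\end{proof}

\section{Step 1: The cost of tracking}\label{a:track}

This section proves Lemma~\ref{t:track}. Put
\[
e=N-\tN,\qquad z(t)=\alpha t+\tN(t)-Y(t),\qquad F(t)=f(z(t)).
\]
By Lemma~\ref{t:noise}, $\av{|e|}\lesssim1/v$.

\subsection{The plan}

The constraints in \eqref{e:plan} ensure that $Z(t)+\Xi_kY(t)\ge0$. Since $Z$ is nondecreasing, $p=0$ is feasible in the next slot. Also $|\alpha-u_0|\lesssim\delta_k\le v$, so $|z^\circ(t)-z(t-1)|\lesssim v$. Thus there is a constant $K_1$, independent of $\rho$ and $\kappa$, such that
\begin{equation}\label{e:up}
F(t)\le f(z^\circ(t))\le F(t-1)+K_1v .
\end{equation}

Let $\mathcal P$ be the polyhedron defined by the linear constraints in \eqref{e:plan}. It contains every $p\in H$ with $-\Xi_kp=Z(t)+\Xi_kY(t-1)$. For such $p$, the vector $z^\circ(t)-p$ ranges over all points of $H$ with workload $W(t)-\Xi_ke(t)$. So some $p\in\mathcal P$ satisfies
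\[
f(z^\circ(t)-p)\le\widetilde C(t):=g_k(W(t)-\Xi_ke(t)).
\]

Hoffman's theorem \cite{Ho} states that the distance from a point to a nonempty polyhedron $\{p:Bp\le d\}$ is at most a constant, depending only on $B$, times the largest violation of the inequalities at that point. The function $f$ is a maximum of finitely many linear forms, and $0\in\mathcal P$. Hence there is $p^*\in\mathcal P$ with
\[
f(z^\circ(t)-p^*)\le\widetilde C(t),\qquad |p^*|\le K_2\bigl(f(z^\circ(t))-\widetilde C(t)\bigr)^+ .
\]
Set $\rho=K_2(K_1+2)$. If $|p^*|\le\rho v$, then $F(t)\le\widetilde C(t)$. Otherwise $\rho v\,p^*/|p^*|$ is feasible, and convexity gives $F(t)\le f(z^\circ(t))-\rho v/K_2$. By \eqref{e:up}, in every slot
\begin{equation}\label{e:alt}
F(t)\le C(t)+K|e(t)|\qquad\text{or}\qquad F(t)\le F(t-1)-2v .
\end{equation}

Let $y=C-\Lambda_vC$, which is $v$-Lipschitz, and let $d=(F-y)^+$. In the first case of \eqref{e:alt} we have $d(t)\le q(t):=\Lambda_vC(t)+K|e(t)|$ and $d(t)\le d(t-1)+(K_1+1)v$. In the second case $d(t)\le(d(t-1)-v)^+$. In both cases
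\[
d(t)^2-d(t-1)^2\le-2v\,d(t)+2(K_1+2)v\,q(t).
\]
Summing from $d(0)=0$ gives $\av d\lesssim\av q$. The virtual state $x=S-Y=z+e$ satisfies $f(x)\le C+d+K|e|$. Therefore
\begin{equation}\label{e:virtual}
\av{f(x)}\le\av C+K\bigl(\av{\Lambda_vC}+1/v\bigr).
\end{equation}

The planned increment $u(t)=u_0+p(t)$ satisfies $\xi^i\cdot u(t)\le0$ for $i\le k$. It also satisfies $|u(t)-\alpha|\lesssim\kappa\delta_{k+1}$. Fix $\kappa\in(0,1)$ so small that
\begin{equation}\label{e:kappa}
\xi^i\cdot u(t)\le0\ \ (i>k),\qquad |u(t)-\alpha|_1\le\tfrac14,\qquad \nu(u(t))\le\nu(\alpha)+\tfrac12 .
\end{equation}
This is possible because $\xi^i\cdot\alpha\le-\delta_{k+1}$ for $i>k$. In particular $u(t)\in\cC$, so $\pi(t)$ exists.

\subsection{The matches}

The argument here follows \cite[Proposition~1]{NS}, with an addition for the limit $\bar n_u$. Let $P(t)\in\Z_+^n$ count the orders outstanding at the end of slot $t$. The queues at the end of that slot are
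\[
Q(t)=X(t)-MU(t)=x(t)+MP(t)+M\varphi(t),
\]
where $\varphi(t)\in[0,1)^n$ is the vector of fractional parts left over in ordering.

Suppose that fewer than $\bar n_u$ matches are made in slot $s$, as is the case for $s=0$. Then each type $e$ with $P_e(s)>0$ is blocked by a class $j$ with $Q_j(s)<M_{je}$. Such a class has $M_{je}\ge1$ and $(MP(s))_j\le x_j(s)^-+K$. Summing over the blocking classes gives
\[
|P(s)|_1\le|x(s)^-|_1+K .
\]

For general $t$, let $s\le t$ be the last such slot. In the slots $s+1,\dots,t$, exactly $\bar n_u(t-s)$ orders are completed. By \eqref{e:kappa} and (A2), at most $(\bar n_u-\frac12)(t-s)+n$ are issued. Also $|x(t)-x(s)|_1\le|N(t)-N(s)|_1+\frac14(t-s)$. Hence
\[
|P(t)|_1\le|x(t)^-|_1+K+|N(t)-N(s)|_1-\tfrac14(t-s)\le|x(t)^-|_1+K+KR^-_\lambda(t),
\]
with $\lambda=1/(4\sqrt\ell)$. By the choice of $c_0$, it follows that $c\cdot Q(t)\le f(x(t))+K+KR^-_\lambda(t)$. Since $X(t+1)=Q(t)+A(t+1)$, we obtain $\eta\le\av{f(x)}+K$. Together with \eqref{e:virtual}, this proves Lemma~\ref{t:track}.\qed

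\section{Step 2: Regularity of a nearly optimal cost}\label{a:reg}

Fix $k\ge1$, write $\delta=\delta_k$, and fix a control in model $k$ with $\av C\le\theta_k+\eps$. The total idleness $\bar Z(t)=\sum_{i\le k}Z_i(t)$ is nondecreasing. Since $g_k$ is Lipschitz, there is a constant $L\ge1$ such that, for $s\le t$,
\begin{align}
g_k\bigl(W(s)+\Xi_k(S(t)-S(s))\bigr)&\le C(s)+L\bigl(|N(t)-N(s)|+\delta(t-s)\bigr),\label{e:free}\\
|C(t)-C(s)|&\le L\bigl(|N(t)-N(s)|+\delta(t-s)+\bar Z(t)-\bar Z(s)\bigr).\label{e:var}
\end{align}
We also use two immediate properties of the defect, valid for nonnegative sequences:
\begin{equation}\label{e:sub}
\Lambda_vq\le q,\qquad \Lambda_{v+v'}(q+q')\le\Lambda_vq+\Lambda_{v'}q' .
\end{equation}

\subsection{A sequence that rises slowly has small defect}

\begin{lemma}\label{t:slow}
Let $q\ge0$ satisfy $q(0)=0$ and $q(t+1)\le q(t)+v$ for all $t$. Then $\av{\Lambda_Vq}\le(v/V)\av q$ for every $V>0$.
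\end{lemma}

\begin{proof}
By \eqref{e:sub} we may assume that $V\ge v$. Put $d=\Lambda_Vq$ and $y=q-d\ge0$. The supremum defining $d(t)$ may be restricted to $s\ge t$, so $y(t)=\min(q(t),y(t+1)+V)$. Let $\Phi=q^2-d^2=2yq-y^2\ge0$. We claim that
\[
\Phi(t+1)-\Phi(t)\le2v\,q(t+1)-2V\,d(t).
\]
If $d(t)=0$, the left side is at most $q(t+1)^2-q(t)^2\le2v\,q(t+1)$. Otherwise $y(t)=y(t+1)+V$, and the left side equals
\[
2y(t+1)\bigl(q(t+1)-q(t)\bigr)-2Vq(t)+V\bigl(y(t)+y(t+1)\bigr)\le2v\,y(t+1)-2Vd(t).
\]
This proves the claim. Sum it over $t$, using $\Phi(0)=0$.
\end{proof}

\subsection{A nearly optimal cost rises slowly}

The rise of $C$ in excess of speed $v$ is
\[
a_v(t)=\max_{s\le t}\bigl(C(t)-C(s)-v(t-s)\bigr).
\]
It is adapted, and satisfies $a_v(0)=0$ and
\begin{equation}\label{e:lindley}
a_v(t)=\bigl(a_v(t-1)+C(t)-C(t-1)-v\bigr)^+ .
\end{equation}

\begin{lemma}\label{t:rise}
If $2L\delta\le v\le1$, then $\av{a_v}\lesssim\eps+1/v$. If moreover $h\ge1/v$, then
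\[
\av{(a_v-h)^+}\lesssim\eps+v^{-1}(vh)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $h\ge0$, let $\tau=\tau(t)$ be the last time $s\le t$ with $a_v(s)\le h$. It is adapted and nondecreasing in $t$. So $Z(\tau(t))$ is again a control for model $k$; it postpones all idleness while $a_v>h$. Let $C'$ be its cost process, and put $R=R^-_{v/(2L)}$.

If $a_v(t)\le h$, then $C'(t)=C(t)$. If $a_v(t)>h$, then $a_v$ is positive on $(\tau,t]$, and \eqref{e:lindley} gives
\[
C(t)-C(\tau)-v(t-\tau)=a_v(t)-a_v(\tau)\ge a_v(t)-h .
\]
By \eqref{e:free}, $C'(t)\le C(\tau)+v(t-\tau)+LR(t)$. So at all times
\[
(a_v-h)^+\le C-C'+LR\,\one\{a_v>h\}.
\]
The lower limit of the averages of $\E C'$ is at least $\theta_k$, so $\av{C-C'}\le\eps$. Hence
\begin{equation}\label{e:delay}
\av{(a_v-h)^+}\le\eps+L\av{R\,\one\{a_v>h\}} .
\end{equation}
Taking $h=0$ and using Lemma~\ref{t:noise} gives the first bound.

For $h\ge1/v$, put $\lambda=\sqrt{h/v}\le h$. Then $R\,\one\{a_v>h\}\le\lambda a_v/h+R^2/\lambda$. Its average is $\lesssim(\lambda/h)(\eps+1/v)+1/(\lambda v^2)$. Substituting in \eqref{e:delay} gives the second bound.
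\end{proof}

\subsection{Proof of Lemma~\ref{t:reg}}

Let $V\in(0,1]$. We must show that $\av{\Lambda_VC}\lesssim\eps+1/V$.

\step{The coarser model.}
Let $C^-\le C$ be the cost process obtained by dropping the $k$th coordinate. By $(\mathrm Q_{k-1})$ we have $\theta_k\le\eta^*\le\theta_{k-1}+K/\delta$. Therefore
\[
\av{C^-}\le\theta_{k-1}+\eps+K/\delta,\qquad \av{C-C^-}\le\av C-\theta_{k-1}\le\eps+K/\delta .
\]
By \eqref{e:sub}, $\Lambda_vC\le(C-C^-)+\Lambda_vC^-$. So $(\mathrm R_{k-1})$ gives
\begin{equation}\label{e:coarse}
\av{\Lambda_vC}\lesssim\eps+1/\delta+1/v,\qquad 0<v\le1 .
\end{equation}
This finishes the proof if $V\le8L\delta$. From now on assume that $V>8L\delta$.

\step{Large falls.}
Let $v_j=2^{j+1}L\delta$, and choose $j_*$ with $V/2<v_{j_*}\le V$. Abbreviate $a_{v_j}$ to $a_j$. Define
\[
r=C-\Lambda_{v_0}C,\qquad q_*=\Lambda_{v_0}C-a_0,\qquad b_j=a_j-a_{j+1} .
\]
These sequences are nonnegative and vanish at time $0$, and
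\[
C=r+q_*+\sum_{0\le j<j_*}b_j+a_{j_*} .
\]

The sequence $r$ is $v_0$-Lipschitz. By \eqref{e:lindley}, $C-a_0$ rises by at most $v_0$ per slot. Hence $q_*=(C-a_0)-r$ rises by at most $2v_0$ per slot, and $\av{q_*}\lesssim\eps+1/\delta$ by \eqref{e:coarse}. Next, $b_j$ rises by at most $v_j$ per slot. Indeed, if $a_j(t)=0$ then $b_j(t)=0$, and otherwise we may subtract the two recursions \eqref{e:lindley}.

Put $h_j=2^{-j/2}/v_0$ and $q_j=(b_j-h_j)^+$. Then $q_j$ also rises by at most $v_j$ per slot. Since $b_j\le a_j$ and $v_jh_j=2^{j/2}$, Lemma~\ref{t:rise} gives
\[
\av{q_j}\lesssim\eps+2^{-j/4}/v_j .
\]
The sequence $G=r+q_*+\sum_{j<j_*}q_j$ satisfies $0\le C-G\le4/v_0+a_{j_*}$.

We share the speed $V$ among the terms of $G$. Give $V/4\ge v_0$ to $r$, give $V/4$ to $q_*$, and give $w_jV$ to $q_j$, where
\[
w_j=\bigl(2^{-j/8}+2^{-(j_*-j)/2}\bigr)/30,\qquad \sum_{j<j_*}w_j\le\tfrac12 .
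\]
By \eqref{e:sub}, Lemma~\ref{t:slow} and the bound $v_j/V\le2^{j-j_*}$,
\begin{align*}
\av{\Lambda_VG}&\lesssim\frac\delta V\Bigl(\eps+\frac1\delta\Bigr)+\sum_{j<j_*}\frac{v_j}{w_jV}\Bigl(\eps+\frac{2^{-j/4}}{v_j}\Bigr)\\
&\lesssim\eps+\frac1V+\sum_{j<j_*}\Bigl(2^{-(j_*-j)/2}\eps+\frac{2^{-j/8}}V\Bigr)\lesssim\eps+\frac1V .
\end{align*}
Lemma~\ref{t:rise} also gives $\av{a_{j_*}}\lesssim\eps+1/V$. Thus, with $\mathcal E=a_{j_*}+\Lambda_VG$,
\begin{equation}\label{e:large}
\Lambda_VC\le4/v_0+\mathcal E,\qquad \av{\mathcal E}\lesssim\eps+1/V .
\end{equation}

\step{Small falls.}
It remains to show that the term $4/v_0$ is needed only rarely. Put $\lambda=V/(3L)\ge\delta$. Call $t$ \emph{busy} if $\bar Z(s)-\bar Z(t)>\lambda(s-t)$ for some $s\in(t,2t]$.

Suppose that $t$ is not busy, and consider $C(t)-C(s)-V|t-s|$. For $s\le t$ it is at most $a_{j_*}(t)$. For $s>2t$ it is at most $C(t)-Vt\le a_{j_*}(t)$, because $C(0)=0$. For $t<s\le2t$ it is at most $LR^+_\lambda(t)$, by \eqref{e:var}. Together with \eqref{e:large}, this gives
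\begin{equation}\label{e:both}
\Lambda_VC(t)\le\mathcal E(t)+LR^+_\lambda(t)+(4/v_0)\one\{t\text{ busy}\}\qquad\text{for all }t.
\end{equation}

Starting from the first busy time and proceeding greedily, cover the busy times in $[1,T]$ by disjoint intervals $[t,s)$ as in the definition. Their total length is at most $\bar Z(2T)/\lambda$. From $W=\Xi_kS+Z$ we get $\E\bar Z(t)\le k\delta t+K\,\E C(t)$. Average this over $2T<t\le3T$, and use that $\bar Z$ is nondecreasing and $\av C<\infty$. This gives $\limsup_T\E\bar Z(2T)/T\le3k\delta$. Hence $\av{\one\{\text{busy}\}}\lesssim\delta/V$.

Since $v_0=2L\delta$, averaging \eqref{e:both} gives $\av{\Lambda_VC}\lesssim\eps+1/V$.\qed

\section{The Brownian approximation}\label{a:brown}

This section proves Theorem~\ref{t:brown} and Proposition~\ref{t:sharp}. We may assume that $J\neq\emptyset$. Put $g=\bar c$, $\delta=\min_{i\in J}\delta_i$ and $s=1/\delta$. Under (A3), $g$ is sublinear and Lipschitz, $|w|\lesssim g(w)$, and $|\mu|\lesssim\delta$.

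\subsection{Reduction to two random walks}

Every control for \eqref{e:relax} is a control for \eqref{e:wm}. Conversely, if $W$ solves \eqref{e:wm}, then $\hW(t+1)=W(t)+\zeta(t+1)$ solves \eqref{e:relax}. By Lemma~\ref{t:attain},
\begin{equation}\label{e:pre}
\theta(\Xi A,g)\le\heta^*\le\theta(\Xi A,g)+K .
\end{equation}
Let $\mathsf G$ be a Gaussian step with mean $\mu$ and covariance $\Sigma$. Controlling the Brownian model only at integer times gives $\heta^{**}\le\theta(\mathsf G,g)+K$. Conversely, sample a controlled Brownian path at the times $r,r+1,\dots$, with $r$ uniform on $[0,1)$. Lemma~\ref{t:occ} then gives $\theta(\mathsf G,g)\le\heta^{**}$.

Let $\zeta,\zeta'$ be the steps $\Xi A,\mathsf G$ in either order, and let $\theta,\theta'$ be the corresponding values. It suffices to prove that
\begin{equation}\label{e:goal}
\theta'\le\theta+K .
\end{equation}
Both values are $\lesssim s$ by \eqref{e:crude}, so we may assume that $s$ exceeds any given constant.

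The centered steps $\zeta_0,\zeta_0'$ lie in the range $\cR$ of $\Sigma$. Change the inner product on $\cW$, with bounded distortion, so that $\Sigma$ is the identity on $\cR$. All convolutions below, and all derivatives of convolved functions, are taken along $\cR$. Put $\mathsf m(w)=(s^2+|w|^2)^{1/2}$.

\subsection{A value function with bounded curvature}

For $\beta<1$, let $h(w)$ be the infimum of $\E\sum_{t\ge0}\beta^tg(W(t))$ in the model with steps $\zeta'$ and $W(0)\in w+\cK$. The function $h$ is convex and Lipschitz, and it is nondecreasing along $\cK$. It satisfies the dynamic programming equation
\[
h(w)=\inf_{w'\in w+\cK}\bigl\{g(w')+\beta\,\E h(w'+\zeta')\bigr\}.
\]
Put $\theta'_\beta=(1-\beta)\inf h$. Lemma~\ref{t:occ}, with geometric times, gives $\theta'\le\liminf_{\beta\uparrow1}\theta'_\beta$. No constant below depends on $\beta$.

Taking $w'=w$ gives
\begin{equation}\label{e:subsol}
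\E h(w+\zeta')\ge h(w)+\theta'_\beta-g(w).
\end{equation}
Monotonicity gives $\beta\,\E h(w+\zeta')\le h(w)$, and \eqref{e:crude} gives $(1-\beta)h\lesssim\mathsf m$. Hence
\begin{equation}\label{e:super}
\E h(w+\zeta')\le h(w)+K\mathsf m(w).
\end{equation}

Starting from $w'$, we may apply no control until the state lies in $w-\cK$, and then act as if starting from $w$. Let $R=R^+_{\delta/2}(0)$ for the walk with steps $\zeta_0'$, and let $\Theta=1+|w|+|w'|+R$. The wait lasts at most $Ks\Theta$ slots, and the cost in each is at most $K\Theta$. By Lemma~\ref{t:noise},
\[
h(w')-h(w)\lesssim s\,(|w|+|w'|+s)^2 .
\]
Take $w'=w-\lambda\mu$ with $\lambda=s\,\mathsf m(w)\ge1$. Convexity gives $h(w-\mu)-h(w)\le(h(w')-h(w))/\lambda\lesssim\mathsf m(w)$. Applying \eqref{e:super} at $w-\mu$, we obtain
\begin{equation}\label{e:second}
\E h(w+\zeta_0')-h(w)\lesssim\mathsf m(w).
\end{equation}

Let $\omega(z)$ be the probability density on $\cR$ proportional to $\exp(-\sqrt{1+|z|^2})$. For a convex Lipschitz function $u$, put $\tilde u=u*\omega$. The Hessian of $u$ is a positive semidefinite matrix of measures, and $\omega(z+z')\ge e^{-|z'|}\omega(z)$. So $\nabla^2\tilde u(w+z)\succeq e^{-|z|}\nabla^2\tilde u(w)$. Taylor's formula with integral remainder gives
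\begin{equation}\label{e:lap}
\E\tilde u(w+\zeta_0)-\tilde u(w)\ge\tfrac12\E\bigl[e^{-|\zeta_0|}\,\zeta_0\cdot\nabla^2\tilde u(w)\zeta_0\bigr]\ge K^{-1}\Delta\tilde u(w),
\end{equation}
where $\Delta$ is the Laplacian. The same holds for $\zeta_0'$. Convolving \eqref{e:second} with $\omega$ therefore gives
\begin{equation}\label{e:hess}
\|\nabla^2\tilde h(w)\|\lesssim\mathsf m(w).
\end{equation}

\subsection{Cancelling the third moment}

We smooth $\tilde h$ with a Gaussian kernel whose covariance moves with the noise. The motion is chosen to cancel the difference between the third moments of the two steps.

Let $\Gamma=\frac13\bigl(\E(\zeta_0')^{\otimes3}-\E\zeta_0^{\otimes3}\bigr)$. For $y\in\cR$, let $\Gamma(y)$ be the symmetric matrix $(\sum_i\Gamma_{ijl}y_i)_{j,l}$. Fix a constant $r>0$ such that $\|\Gamma(y)\|\le s/2$ whenever $|y|\le2rs$. For such $y$ define
\[
F(w,y)=\E\tilde h(w+G_y),
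\]
where $G_y$ is a centered Gaussian vector in $\cR$ with covariance $s\,\mathrm{Id}+\Gamma(y)$. Then $F$ is nonnegative, and nondecreasing in $w$ along $\cK$. It satisfies the heat equations
\[
\partial_{y_i}F=\tfrac12\sum_{j,l}\Gamma_{ijl}\,\partial_{w_j}\partial_{w_l}F .
\]
Give weight $1$ to a derivative in $w$ and weight $2$ to a derivative in $y$. Consider a derivative of $F$ of total weight $j\in\{2,3,4\}$. Placing two derivatives on $\tilde h$ and the rest on the Gaussian density, and using \eqref{e:hess}, shows that it is $\lesssim\mathsf m(w)s^{1-j/2}$.

Let $\chi$ be a bounded centered function of $\zeta$ with $\E[\zeta_0\chi^{\mathsf T}]=\mathrm{Id}$. If $\zeta=\Xi A$, take $\chi=\zeta_0$. If $\zeta$ is Gaussian, take $\chi_i=\sqrt{\pi/2}\,\operatorname{sign}(\zeta_{0,i})$. Since $s$ is large, $|\chi|\le rs$. For $|y|\le rs$, expand about $(w+\mu,y)$ up to weight $3$:
\begin{align*}
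\E F(w+\zeta,y+\chi)&=F+\tfrac12\Delta F+\bigl(\tfrac16\E\zeta_0^{\otimes3}+\tfrac12\Gamma\bigr)\cdot\nabla_w^3F+O(\mathsf m(w)/s),\\
\E F(w+\zeta',y)&=F+\tfrac12\Delta F+\tfrac16\E(\zeta_0')^{\otimes3}\cdot\nabla_w^3F+O(\mathsf m(w)/s).
\end{align*}
The term in $\Gamma$ comes from the mixed derivatives $\partial_{w_i}\partial_{y_i}F$. By the choice of $\Gamma$, the two expansions agree.

Let $\tilde g_u$ be the convolution of $\tilde g$ with the centered Gaussian law of covariance $u\,\mathrm{Id}$. By convexity, $\E\tilde g(w+G_y)\le\tilde g_{2s}(w)$. Smoothing \eqref{e:subsol} now yields
\begin{equation}\label{e:drift}
\E F(w+\zeta,y+\chi)\ge F(w,y)+\theta'_\beta-\tilde g_{2s}(w)-K\mathsf m(w)/s .
\end{equation}

\subsection{Proof of Theorem~\ref{t:brown}}

By Lemma~\ref{t:occ}, there is a stationary controlled process $W$ with steps $\zeta$ and $\E g(W)\le\theta$. Thus $\E\mathsf m(W)\lesssim s$. Its idleness has nonnegative coordinates and mean $-\mu$, so $\E|I|\lesssim\delta$.

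We first bound the cost of smoothing. The functions $\tilde g_u$ are uniformly Lipschitz, and \eqref{e:lap} applies to them. Stationarity gives
\[
0=\E\tilde g_u(W(1))-\E\tilde g_u(W(0))\ge K^{-1}\E\Delta\tilde g_u(W)-K\delta .
\]
Since $\partial_u\tilde g_u=\frac12\Delta\tilde g_u$ and $\tilde g\le g+K$, integrating over $0\le u\le2s$ gives
\begin{equation}\label{e:smooth}
\E\tilde g_{2s}(W)\le\theta+K .
\end{equation}

Next define the auxiliary process $y$. Let $y(0)=0$, and put
\[
W^+(t)=W(t-1)+\zeta(t),\qquad y^+(t)=y(t-1)+\chi(t).
\]
If $|y^+(t)|\le rs$, let $y(t)=y^+(t)$. Otherwise call $t$ a \emph{reset} and let $y(t)=0$.

The function $\mathsf m$ has gradient at most $1$ and Hessian at most $1/s$. So for $|y|\le rs$,
\begin{align*}
\E\bigl[\mathsf m(w+\zeta)|y+\chi|^2\bigr]
&=|y|^2\,\E\mathsf m(w+\zeta)+2\,\E\bigl[(\mathsf m(w+\zeta)-\mathsf m(w))\,y\cdot\chi\bigr]+\E\bigl[\mathsf m(w+\zeta)|\chi|^2\bigr]\\
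&\le\mathsf m(w)|y|^2+K\mathsf m(w).
\end{align*}
Idleness increases $\mathsf m(W)|y|^2$ by at most $r^2s^2|I|$. A reset decreases it by at least $r^2s^2\mathsf m(W^+)$. Since this quantity is nonnegative and starts at $0$, summing over time gives
\begin{equation}\label{e:reset}
s^2\av{\mathsf m(W^+)\one\{\text{reset}\}}\lesssim\E\mathsf m(W)+s^2\E|I|\lesssim s .
\end{equation}

Idleness does not decrease $F$. A reset decreases it by at most $Ks\,\mathsf m(W^+)$, because $|\nabla_yF|\lesssim\mathsf m$. For fixed $\beta$, the expectation $\E F(W(t),y(t))$ is bounded in $t$, because $h$ is Lipschitz. Averaging \eqref{e:drift} along the process $(W,y)$ therefore gives
\[
\theta'_\beta\le\E\tilde g_{2s}(W)+K\,\E\mathsf m(W)/s+Ks\av{\mathsf m(W^+)\one\{\text{reset}\}}\le\theta+K ,
\]
by \eqref{e:smooth} and \eqref{e:reset}. Letting $\beta\uparrow1$ proves \eqref{e:goal}, and hence $|\heta^*-\heta^{**}|\le K$. The second assertion follows from Theorem~\ref{t:main}.\qed

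\subsection{Proof of Proposition~\ref{t:sharp}}

The slack of $\xi^{\{3\}}$ is $\gamma$, and every other discarded slack is at least $1/6$. For $x\in H$ with $x\ge0$, let $w_i$ be demand $i$ minus supply $i$. Then $w_1+w_2+w_3=0$, the retained workload is $-w_1$, and $\bar c(w)=2|w|$. Moreover,
\[
c\cdot x\ge|w_1|+|w_2|+2|w_3|\ge2|w_1|+|w_3| .
\]
Under any policy, $-w_1$ and $w_3=\xi^{\{3\}}\cdot x$ are controlled processes for one-dimensional workload models. So by \eqref{e:pre},
\[
\eta^*\ge\heta^*-K+\theta(\xi^{\{3\}}\cdot A,|\cdot|).
\]
The step $\xi^{\{3\}}\cdot A$ has mean $-\gamma$ and variance at least $2/9$, and the effective cost for this workload is $3|w|$. By \eqref{e:pre}, Theorem~\ref{t:brown} and \eqref{e:1d}, the last term is at least $(\log2)/(9\gamma)-K$.\qed

\end{document}
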